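\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cg}{\mathrm{Cg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Separation in Topological Loops\\ and Other Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every topological group satisfying the T$_0$-axiom is completely regular. For topological loops, where the associative law is dropped, the usual arguments give regularity and no more. Is every Hausdorff topological loop completely regular?

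We answer this old question in the negative. We construct, in ZFC, a regular Hausdorff loop with two points that no continuous real function distinguishes. The loop is commutative, and any two of its elements generate a group. The example also settles the corresponding questions for rectifiable spaces and for topological semi-abelian algebras. Like Herrlich's non-Hausdorff union of Tychonoff spaces, it is assembled along an $\omega$-chain in which the failure of separation appears only at the end. A second chain construction shows that all T$_0$-algebras of a variety are Hausdorff only if the variety is congruence modular, which yields the converse of a theorem of Kearnes and Sequeira.
\end{abstract}

\medskip
{\it Keywords:} topological loop, Steiner loop, rectifiable space, completely regular space, Hausdorff space, congruence modular variety.

{\it Mathematics Subject Classification:} 22A30, 54D15, 54D10, 20N05, 08B10.

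\section{\small Introduction}

A \emph{loop} is a set with a multiplication that has a unit $e$ and for which the equations $ax=b$ and $ya=b$ are uniquely solvable. In a \emph{topological loop} the product $ab$ and the solutions $x,y$ depend continuously on $(a,b)$. More generally, a \emph{topological algebra} is an algebra with a topology making its (finitary) operations continuous. Continuous operations often improve separation: in a topological group, T$_0$ already implies the Tychonoff property. We study how much of this implication holds without the group laws.

Our method comes from the work of Ad\'amek, Hu\v{s}ek, Rosick\'y and Tholen \cite{AHRT} on small objects in categories of spaces. They rule out smallness by means of chains of well-separated spaces whose colimit is badly separated. The prototype, presented in Section 4 of \cite{AHRT}, is due to Herrlich \cite{He}. One takes countably many `bridges', that is, spaces with two closed ends that cannot be separated, and lets the left ends converge to one new point and the right ends to another. Each member of the chain contains only finitely many whole bridges and is a Tychonoff space, while in the union the two new points are inseparable. We build chains of this kind that are compatible with algebraic operations.

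\subsection{\small Complete regularity of loops}

It is classical that T$_0$ topological loops are regular. Whether they are completely regular is a long-standing problem; see Hofmann and Strambach \cite{HS}. The question also arises for two wider classes. One consists of the \emph{rectifiable spaces}: spaces $Z$ with a homeomorphism of $Z\times Z$ that preserves the first coordinate and carries the diagonal onto a set $Z\times\{e\}$ (see the survey \cite{Ar}). Gul'ko \cite{Gul} proved that rectifiable T$_0$-spaces are regular, and that they are metrizable if first countable. The other consists of the topological semi-abelian algebras, whose regularity was proved by Borceux and Clementino \cite{BC}. If one keeps associativity and gives up the continuity of inversion instead, the answer is positive: regular paratopological groups are completely regular, by a theorem of Banakh and Ravsky \cite{BR}.

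To our knowledge, no counterexample was known in any of the three classes. We give one that is a \emph{Steiner loop}, which means that it satisfies
$$ab=ba,\qquad a(ab)=b,\qquad ae=a.$$
In such a loop both divisions coincide with the multiplication, and any two elements $a,b$ generate a group $\{e,a,b,ab\}$. Our main result (Theorem \ref{main}) is this:

\begin{quote}
\it There is a regular Hausdorff topological Steiner loop with two distinct points at which every continuous real function takes the same value.
\end{quote}

Herrlich's space cannot serve as it stands, since loops are regular. We need longer and longer bridges, and we need the relation `at most one step apart' to be closed and open in the square of the bridge. Such bridges are found in Section 2. We make them retracts of a topological group in Section 3. In Section 4 we pass to a loop on which the position along the bridge becomes an approximate homomorphism. The chain is formed in Section 5.

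\subsection{\small Hausdorff separation in varieties}

At the lower end of the scale one asks for which varieties every T$_0$ topological algebra is Hausdorff. Taylor \cite{Ta} proved that congruence permutability suffices, and Gumm \cite{Gum} that $3$-permutability does. Coleman \cite{Co1,Co2} showed that $4$-permutability does not suffice, and that $k$-permutability for some $k$ is necessary. Following work of Bentz \cite{Be1}, Kearnes and Sequeira \cite{KS} proved that $k$-permutability together with congruence modularity is sufficient. This left the question whether modularity is necessary, which Bentz \cite{Be2} answered affirmatively for a special class of varieties. We prove that it is always necessary (Theorem \ref{var}). This is done in Section 6, which can be read independently.

\medskip
In the following overview the entries in bold are proved in this paper.

\begin{center}
\begin{tabular}{c|c|c|c}
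variety & T$_0\Rightarrow$ Hausdorff & T$_0\Rightarrow$ regular & T$_0\Rightarrow$ Tychonoff\\ \hline
groups & yes & yes & yes\\ \hline
loops & yes & yes & {\bf no}\\ \hline
Steiner loops & yes & yes & {\bf no}\\ \hline
non-modular & {\bf no} & {\bf no} & {\bf no}
\end{tabular}
\end{center}

\section{\small Long bridges}

Stringing non-normal spaces together is the classical way to defeat real functions; see Jones \cite{Jo}. The particular spaces below are chosen so that Lemma \ref{clopen} holds as well.

\begin{example}\label{bridge}
Let $A=\omega^{<\omega}$ and $B=\omega^\omega$ be the sets of finite and of infinite sequences of natural numbers, and let $C=B\times\omega$. We write $|s|$ for the length of $s\in A$, and $x|k$ for the initial segment of $x\in B$ of length $k$. Topologize the disjoint union $Y=A\cup B\cup C$ as follows. The points of $C$ are isolated, and the basic neighborhoods of $s\in A$ and $x\in B$ are, for $m\in\omega$,
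\begin{align*}
U(s,m)&=\{s\}\cup\{(y,|s|)\mid y\in B,\ s\subseteq y,\ y(|s|)\geq m\},\\
U(x,m)&=\{x\}\cup\{(x,k)\mid k\geq m\}.
\end{align*}
For $N\geq1$, the \emph{bridge of length $N$} is the subspace
$$X_N=\bigcup_{n<N}B^n\times Y\times A^{N-n-1}$$
of $Y^N$. Its \emph{ends} are $A^N$ and $B^N$. Let $X$ be the topological sum of all $X_N$. The \emph{level} $\ell(p)$ of a point $p\in X$ is the number of its coordinates lying in $B$. Thus $\ell=0$ on $A^N$ and $\ell=N$ on $B^N$.
\end{example}

\begin{lemma}\label{cross}
If $f:X_N\to\mathbb R$ is continuous and $f\leq\rho$ on $A^N$, then $f(p)\leq\rho$ for some $p\in B^N$.
\end{lemma}

\begin{proof}
First let $f_i:Y\to\mathbb R$ $(i\in\omega)$ be continuous, with $f_i\leq\rho$ on $A$. Define $x\in B$ recursively, choosing $x(k)$ so large that $f_i<\rho+2^{-k}$ on $U(x|k,x(k))$ for all $i\leq k$. This neighborhood contains $(x,k)$, and the points $(x,k)$ converge to $x$. Hence $f_i(x)\leq\rho$ for all $i$.

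Now suppose that $n<N$ and that $f\leq\rho$ on $\{(x_1,\dots,x_n)\}\times A^{N-n}$, where $x_1,\dots,x_n\in B$. Apply the above to the countably many functions $y\mapsto f(x_1,\dots,x_n,y,\bar s)$, where $\bar s\in A^{N-n-1}$. We obtain $x_{n+1}\in B$ such that $f\leq\rho$ on $\{(x_1,\dots,x_{n+1})\}\times A^{N-n-1}$. After $N$ steps we reach $B^N$.
\end{proof}

\begin{lemma}\label{clopen}
There is a reflexive, symmetric, clopen relation $D\subseteq X\times X$ such that $|\ell(p)-\ell(q)|\leq1$ for all $(p,q)\in D$.
\end{lemma}

\begin{proof}
We regard $X$ as a graph. Its vertices are the points with no coordinate in $C$. Every other point has exactly one coordinate $(x,k)\in C$, and is an edge joining the two vertices obtained by replacing this coordinate with $x|k$ and with $x$. These vertices have consecutive levels, and they determine the edge. Edges are isolated points of $X$.

The star $\St(v)$ of a vertex $v$ consists of $v$ and the edges at $v$. It is open, being the trace on $X$ of the product of the sets $U(v_i,0)$, and $\ell$ takes only the values $\ell(v)$ and $\ell(v)-1$ on it. So
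$$D=\bigcup_v\St(v)\times\St(v)$$
has all the required properties, provided it is closed. Given $(p,q)\notin D$, we find neighborhoods of $p$ and $q$ such that no star meets both. Since $X$ is a T$_1$-space, we may delete finitely many edges from any neighborhood of a vertex.

\medskip
\noindent{\it Case} 1: $p$ and $q$ are edges. Take $\{p\}$ and $\{q\}$.

\medskip
\noindent{\it Case} 2: $p$ is an edge and $q$ is a vertex (or conversely). Then $q$ is not an endpoint of $p$. Take $\{p\}$, and delete from $\St(q)$ the edges, at most two, that join $q$ to an endpoint of $p$.

\medskip
\noindent{\it Case} 3: $p$ and $q$ are distinct vertices. Delete from both stars the edge joining $p$ and $q$, if there is one. A star that still meets both sets is the star of a common neighbor $v$ of $p$ and $q$. It suffices to find a neighborhood of $p$ that omits the edges from $p$ to all such $v$.

If $\ell(p)\neq\ell(q)$, a common neighbor lies on the level between them. Its $B$-coordinates are then read off from the higher vertex and its $A$-coordinates from the lower one, so it is unique. Let $\ell(p)=\ell(q)$. If there is a common neighbor on the level below, then $p$ and $q$ differ only in their last $B$-coordinate. Such neighbors correspond to common initial segments of two distinct infinite sequences, so they are finite in number. If there is a common neighbor on the level above, then $p$ and $q$ differ only in their first $A$-coordinates $s$ and $t$, which are comparable. By symmetry, let $s\subsetneq t$. Every edge from $p$ to such a neighbor has $C$-coordinate $(x,|s|)$ with $t\subseteq x$. All these edges are omitted if we use $U(s,t(|s|)+1)$ in that coordinate.
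\end{proof}

\begin{lemma}\label{base}
There is a countable Boolean algebra $\K$ of clopen subsets of $X$ such that $X$ has an open base consisting of intersections of members of $\K$.
\end{lemma}

\begin{proof}
This property passes to finite products, subspaces and countable sums, so we only verify it for $Y$. The sets $U(s,m)$ are closed: $U(s,0)$ misses $U(t,0)$ for $t\in A\setminus\{s\}$, and meets $U(x,0)$ in at most one point for $x\in B$. For $s\in A$ consider the open set
$$K_s=\{t\in A\mid s\subseteq t\}\cup\bigcup\{U(x,0)\mid x\in B,\ s\subseteq x\}.$$
It is closed too. Indeed, it misses $U(t,s(|t|)+1)$ if $t\subsetneq s$, and it misses $U(y,0)$ for every other $y\in(A\cup B)\setminus K_s$. Take the Boolean algebra generated by all $U(s,m)$ and $K_s$. The remaining basic sets are
$$U(x,m)=\bigcap_{n}K_{x|n}\setminus\bigcup_{k<m}U(x|k,0),\qquad \{(x,k)\}=U(x,0)\cap U(x|k,0),$$
and they are intersections of members of this algebra.
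\end{proof}

\section{\small Bridges as retracts of a group}

A group is \emph{Boolean} if it satisfies $x+x=0$. The next lemma is a variant of the retraction technique of Gartside, Reznichenko and Sipacheva \cite{GRS}. We include a proof of the form we need.

\begin{lemma}\label{group}
There are a Boolean topological group $G$, admitting a continuous injection into the Cantor set, and continuous maps $\eta:X\to G$ and $r:G\to X$ with $r\eta=\mathrm{id}_X$.
\end{lemma}

\begin{proof}
Let $G$ be the group of finite subsets of $X$ under symmetric difference. For a partition $\calP$ of $X$ into open sets, let $H_\calP$ be the subgroup of those $F\in G$ that meet each member of $\calP$ in an even number of points. These subgroups form a neighborhood base at $0$ of a group topology, and $\eta(p)=\{p\}$ is continuous. The algebra $\K=\{K_0,K_1,\dots\}$ of Lemma \ref{base} separates the points of $X$. Hence the continuous homomorphism $F\mapsto(|F\cap K_n|\bmod2)_{n\in\omega}$ is injective.

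By a \emph{cell of depth $n$} we mean an atom of the algebra generated by $K_0,\dots,K_{n-1}$. Two cells are nested or disjoint. For $F$ of odd cardinality put $Z_0(F)=X$, and let $Z_{n+1}(F)$ be that one of the sets $Z_n(F)\cap K_n$ and $Z_n(F)\setminus K_n$ which contains an odd number of points of $F$. For large $n$ the cell $Z_n(F)$ contains exactly one point of $F$, and we call this point $r(F)$. On the open subgroup of sets of even cardinality let $r$ be constant. Clearly $r\eta=\mathrm{id}_X$.

We prove continuity at an odd set $F$. Choose $n$ such that $Z=Z_n(F)$ meets $F$ only in $r(F)$. Let $O\subseteq Z$ be an open neighborhood of $r(F)$ that is an intersection of members of $\K$. Then $Z\setminus O$ is a union of cells. Let $\calP$ consist of $O$, the maximal cells contained in $Z\setminus O$, and the cells of depth $n$ other than $Z$.

Consider $F'\in F+H_\calP$. It has the same parity as $F$ on every cell of depth at most $n$, so $r(F')\in Z$. Suppose that $r(F')$ lies in a cell $P\in\calP$ contained in $Z\setminus O$. Then $P=Z_m(F')$ for some $m$, so $|F'\cap P|$ is odd. This is impossible, since $F\cap P=\emptyset$. Thus $r(F')\in O$.
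\end{proof}

\section{\small A loop with an approximate homomorphism}

Let $M$ be the Boolean group of finite unions of bounded intervals $[\alpha,\beta)\subseteq[0,\infty)$ under symmetric difference, and let $\|m\|$ be the Lebesgue measure of $m\in M$. The metric $\|m+m'\|$ makes $M$ a topological group, of the kind introduced by Hartman and Mycielski \cite{HM}.

\begin{proposition}\label{loop}
There are a Tychonoff topological Steiner loop $L$, a continuous map $\iota:X\to L$, and functions $w:L\to\omega$ and $\varphi:L\to M$ such that:
\begin{itemize}
\item[\rm(a)] for all $a,b\in L$, both $w(ab)$ and $\|\varphi(a)+\varphi(b)+\varphi(ab)\|$ are at most $w(a)+w(b)$;
\item[\rm(b)] every $a\in L$ has a neighborhood all of whose points $a'$ satisfy $w(a')=w(a)$ and $\|\varphi(a')+\varphi(a)\|\leq w(a)$;
\item[\rm(c)] $w$ and $\varphi$ vanish on a neighborhood of the unit $e$;
\item[\rm(d)] $w(\iota(p))=1$ and $\varphi(\iota(p))=[0,\ell(p))$ for all $p\in X$.
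\end{itemize}
\end{proposition}

The proof imitates the free completion of a partial loop (see Evans \cite{Ev}). The difference is that new products are placed in whole new copies of a topological group, so that all case distinctions are clopen.

\begin{proof}
(1) {\it The space.} Let $G,\eta,r$ be as in Lemma \ref{group}. Let $Q$ be the subgroup of $G^{\mathbb Z}$ consisting of the finitely supported families, with the topology induced by the product. The shift, $(\sigma x)_i=x_{i-1}$, is a topological automorphism of $Q$. For every $x\in Q$ we have $\sigma^jx\to0$ as $j\to\pm\infty$.

Let $S$ be the countable set of formal words built from two letters $\mathbf0,\mathbf1$ by binary operations $[s,t]_j$, one for each $j\in\omega$. Give $S$ the discrete topology and put
$$L=S\times Q,\qquad e=(\mathbf0,0).$$
This is a Tychonoff space. For $a=(s,x)$, let $|a|\geq1$ be the number of occurrences of letters in $s$, and let $w(a)$ be the number of occurrences of $\mathbf1$. Define finite sets $I_s\subseteq\mathbb Z$ by
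$$I_{\mathbf0}=\emptyset,\qquad I_{\mathbf1}=\{0\},\qquad I_{[s,t]_j}=I_s\,\triangle\,(I_t+j),$$
and put
$$\varphi(s,x)=\sum_{i\in I_s}[0,\ell(r(x_i)))\in M.$$
Write $x\sim_sy$ if $(r(x_i),r(y_i))\in D$ for all $i\in I_s$. By Lemma \ref{clopen}, this relation on $Q$ is reflexive, symmetric and clopen. Since $|I_s|\leq w(s,x)$, that lemma also gives
\begin{equation}\label{osc}
\|\varphi(s,x)+\varphi(s,y)\|\leq w(s,x)\quad\text{whenever }x\sim_sy.
\end{equation}
This proves (b). Item (c) holds on $\{\mathbf0\}\times Q$. For (d), let $\iota(p)=(\mathbf1,x)$, where $x_0=\eta(p)$ and $x_i=0$ for $i\neq0$.

The group $Q$ injects continuously into the Cantor set. We can therefore fix a continuous injection $h:L\to\mathbb R$ whose values on $\{\mathbf0\}\times Q$ exceed all its other values.

\medskip
(2) {\it Plain pairs.} A pair $a=(s,x)$, $b=(t,y)$ is \emph{plain} in the following cases, in which we define its product as indicated:
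$$ab=\begin{cases}
(\mathbf0,x+y)&\text{if }s=t\text{ and }x\sim_sy,\\
(s,x+y)&\text{if }t=\mathbf0\text{ and }x\sim_sx+y,\\
(t,x+y)&\text{if }s=\mathbf0\text{ and }y\sim_tx+y.
\end{cases}$$
The cases overlap only when $s=t=\mathbf0$; then all of them apply, and they agree. The plain pairs form a symmetric clopen set, on which the product is continuous and commutative. The pairs $(a,a)$ and $(a,e)$ are plain, and $ae=a$. For every plain pair, $a,b,ab$ are, in some order, the entries of a triple
\begin{equation}\label{plain}
(s,x),\ (s,y),\ (\mathbf0,x+y)\qquad\text{with }x\sim_sy.
\end{equation}
Any two entries of such a triple form a plain pair whose product is the third.

\medskip
(3) {\it Formal products.} Let $a=(s,x)$, $b=(t,y)$ be a non-plain pair. Then $a\neq b$. Assume $h(a)<h(b)$, which forces $s\neq\mathbf0$. Call $j\in\omega$ \emph{admissible} if $z=x+\sigma^jy$ satisfies:
\begin{itemize}
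\item[(i)] $z\sim_sx$ and $\sigma^{-j}z\sim_ty$;
\item[(ii)] if $s=t$, then $\sigma^{-j}z\not\sim_sx$;
\item[(iii)] if $t=\mathbf0$, then $z\not\sim_sz+y$.
\end{itemize}
For fixed $j$ these are clopen conditions on $(a,b)$. As $j\to\infty$, we have $z\to x$ and $\sigma^{-j}z\to y$. The conditions hold for these limits, because the pair is not plain. So all large $j$ are admissible, and the least admissible $j$ is a locally constant function of $(a,b)$. With this $j$, put
$$a*b=b*a=([s,t]_j,\,x+\sigma^jy).$$
Thus $*$ is a continuous map on the clopen set of non-plain pairs. It satisfies $|a*b|=|a|+|b|$ and $w(a*b)=w(a)+w(b)$. As $M$ is Boolean, we have $\varphi(a*b)=\varphi(s,z)+\varphi(t,\sigma^{-j}z)$. Therefore (i) and (\ref{osc}) give
\begin{equation}\label{defect}
\|\varphi(a)+\varphi(b)+\varphi(a*b)\|\leq w(a*b).
\end{equation}

Neither $(a,a*b)$ nor $(b,a*b)$ is plain. Indeed, the word $[s,t]_j$ differs from $s$, $t$ and $\mathbf0$, and $s\neq\mathbf0$. So only the pair $(b,a*b)$ with $t=\mathbf0$ needs attention. In that case $I_{[s,t]_j}=I_s$, and (iii) says that the pair is not plain.

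\medskip
(4) {\it Cancellation.} We claim that, given $a,c\in L$, there is at most one $b$ with $a*b=c$; that the set of pairs $(a,c)$ for which $b$ exists is clopen; and that $b$ depends continuously on $(a,c)$.

Let $a=(u,x)$. We may assume $c=([s,t]_j,z)$. A solution with $h(a)<h(b)$ requires $u=s$ and must be $b_1=(t,\sigma^{-j}(z+x))$. A solution with $h(b)<h(a)$ requires $u=t$ and must be $b_2=(s,z+\sigma^jx)$. Both candidates are continuous in $(a,c)$. A candidate is a solution of the respective kind precisely when it forms a non-plain pair with $a$, the values of $h$ are in the stated order, and the least admissible number is $j$. This is a clopen condition on $(a,c)$.

If solutions of both kinds existed, we would have $s=t=u$. Then (ii) for the pair $(a,b_1)$ gives $\sigma^{-j}z\not\sim_sx$, whereas (i) for the pair $(b_2,a)$ gives $\sigma^{-j}z\sim_sx$. This contradiction proves the claim.

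\medskip
(5) {\it The multiplication.} By recursion on $|a|+|b|$ we divide the non-plain pairs $(a,b)$ into two classes. The pair is \emph{reducible} if $b=a*c$ for some fresh pair $(a,c)$, or $a=b*c$ for some fresh pair $(b,c)$. Otherwise it is \emph{fresh}. The recursion is legitimate: in the first alternative $|a|+|c|=|b|<|a|+|b|$, and similarly in the second. The two alternatives exclude each other, as they require $|a|<|b|$ and $|b|<|a|$, respectively. By step (4), the element $c$ is thus unique. We put
$$ab=c\ \text{ for reducible pairs},\qquad ab=a*b\ \text{ for fresh pairs}.$$
The function $|a|+|b|$ is locally constant. So step (4) and induction show that both classes are clopen, and that the multiplication is continuous on $L\times L$. It is commutative by construction.

If $(a,b)$ is fresh, then $(a,a*b)$ and $(b,a*b)$ are non-plain by step (3). Hence they are reducible, with products $b$ and $a$, respectively. Thus in the triple
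\begin{equation}\label{fresh}
a,\ b,\ a*b\qquad\text{with }(a,b)\text{ fresh}
\end{equation}
the product of any two entries is the third. Every pair of elements of $L$ forms, together with its product and in some order, a triple of the form (\ref{plain}) or (\ref{fresh}). It follows that $a(ab)=b$ for all $a,b$, so $L$ is a topological Steiner loop.

Finally, in a triple of either form the largest value of $w$ is the sum of the other two. By (\ref{osc}) and (\ref{defect}), it also bounds the norm of the sum of the three values of $\varphi$. Since it is at most the sum of any two of the values of $w$, we obtain (a).
\end{proof}

\section{\small Complete regularity in loops}

We now let the ends of the bridges converge to two different points. The bridge of length $2^k$ is placed in the $k$-th copy of $L$, and $\varphi$ is scaled by $2^{-k}$ there. This keeps the two ends at distance $1$, while the errors in Proposition \ref{loop} become negligible.

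\begin{theorem}\label{main}
There is a regular Hausdorff topological Steiner loop $\Lambda$ with points $u_0\neq u_1$ such that $f(u_0)=f(u_1)$ for every continuous $f:\Lambda\to\mathbb R$. In particular, $\Lambda$ is not completely regular. Nevertheless, it is the union of an $\omega$-chain of closed Tychonoff subloops.
\end{theorem}

\begin{proof}
Let $\Lambda$ consist of all pairs $u=(a,m)$, where $m\in M$ and $a=(a_k)_{k\in\omega}$ is a sequence in $L$ with $a_k=e$ for almost all $k$. It is a Steiner loop under coordinatewise operations. It is the union of the subloops
$$\Lambda_n=\{(a,m)\mid a_k=e\text{ for all }k\geq n\}\cong L^n\times M.$$
For $b\in L$ let $\varphi_k(b)\in M$ be the image of the set $\varphi(b)$ under multiplication by $2^{-k}$. This dilation is an automorphism of $M$ that multiplies norms by $2^{-k}$. For $u=(a,m)$ put
$$\pi_n(u)=(a_k)_{k<n},\quad W_n(u)=\sum_{k\geq n}2^{-k}w(a_k),\quad \Phi_n(u)=m+\sum_{k\geq n}\varphi_k(a_k).$$
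Both sums have only finitely many non-zero terms. Below, (a)--(d) refer to Proposition \ref{loop}.

\medskip
(1) {\it The topology.} Let $u=(a,m)$. For every $n$ with $u\in\Lambda_n$, every open $V\subseteq L^n$ containing $\pi_n(u)$, and every $\delta>0$, define
$$O(u;n,V,\delta)=\{u'\in\Lambda\mid\pi_n(u')\in V,\ W_n(u')<\delta,\ \|\Phi_n(u')+m\|<\delta\}.$$
This set contains $u$. Let $V_e$ be an open neighborhood of $e$ as in (c). For $n'\geq n$ we have
$$O(u;n',V\times V_e^{\,n'-n},\delta)\subseteq O(u;n,V,\delta).$$
So the sets attached to $u$ form a filter base, in which $n$ may be taken as large as we please.

To see that these filter bases are the neighborhood bases of a topology, it suffices to show that $O(u;n,V,3\delta)$ contains a basic set attached to each $u'=(a',m')\in O(u;n,V,\delta)$. Choose $n'\geq n$ with $u'\in\Lambda_{n'}$. For $n\leq k<n'$ let $V_k$ be an open neighborhood of $a'_k$ as in (b), and put $V'=V\times\prod_{n\leq k<n'}V_k$. Every $u''=(a'',m'')\in O(u';n',V',\delta)$ satisfies $\pi_n(u'')\in V$ and
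\begin{align*}
W_n(u'')&=W_n(u')+W_{n'}(u'')<2\delta,\\
\|\Phi_n(u'')+\Phi_n(u')\|&\leq\|\Phi_{n'}(u'')+m'\|+\sum_{n\leq k<n'}\|\varphi_k(a''_k)+\varphi_k(a'_k)\|\\
&<\delta+W_n(u')<2\delta.
\end{align*}
Since $\|\Phi_n(u')+m\|<\delta$, we get $u''\in O(u;n,V,3\delta)$, as required.

\medskip
(2) {\it Continuity.} By (a), for all $u',v'\in\Lambda$ both $W_n(u'v')$ and $\|\Phi_n(u')+\Phi_n(v')+\Phi_n(u'v')\|$ are at most $W_n(u')+W_n(v')$. Hence, for $u,v\in\Lambda_n$,
$$O(u;n,V,\delta)\cdot O(v;n,V',\delta)\subseteq O(uv;n,V'',4\delta)$$
whenever $VV'\subseteq V''$. As $L^n$ is a topological loop, so is $\Lambda$.

\medskip
(3) {\it Separation.} Each $\pi_n$ is continuous, so points with different sequences $a$ have disjoint neighborhoods. Two distinct points $(a,m)$ and $(a,m')$ of $\Lambda_n$ have disjoint basic neighborhoods with parameters $n$, $L^n$ and $\frac12\|m+m'\|$. Thus $\Lambda$ is Hausdorff.

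Given a neighborhood $O$ of the unit, choose a neighborhood $O'$ of the unit with $O'O'\subseteq O$. If $u$ lies in the closure of $O'$, then, since $uu$ is the unit, there is $v\in O'$ with $vu\in O'$. Hence $u=v(vu)\in O$. As translations are homeomorphisms, $\Lambda$ is regular.

The subloop $\Lambda_n$ is closed, by continuity of the coordinates $a_k$. Since $W_{n'}(a,m)=0$ and $\Phi_{n'}(a,m)=m$ on $\Lambda_n$ for all $n'\geq n$, it inherits the product topology of $L^n\times M$. So it is a Tychonoff space.

\medskip
(4) {\it The two points.} Let $\bar e$ be the constant sequence with value $e$, and put
$$u_0=(\bar e,\emptyset),\qquad u_1=(\bar e,[0,1)).$$
Define $\iota_k:X\to\Lambda_{k+1}$ by $\iota_k(p)=(a,\emptyset)$, where $a_k=\iota(p)$ and all other entries of $a$ equal $e$. This map is continuous by step (3). For $n\leq k$, item (d) gives
$$\pi_n(\iota_k(p))=(e,\dots,e),\quad W_n(\iota_k(p))=2^{-k},\quad\Phi_n(\iota_k(p))=[0,2^{-k}\ell(p)).$$
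Consequently, for any neighborhoods $O_0$ of $u_0$ and $O_1$ of $u_1$ and all sufficiently large $k$, we have, with $N=2^k$,
$$\iota_k[A^N]\subseteq O_0\quad\text{and}\quad\iota_k[B^N]\subseteq O_1.$$

Let $f:\Lambda\to\mathbb R$ be continuous and $\varepsilon>0$. Choose $O_i$ so that $|f-f(u_i)|<\varepsilon$ on $O_i$ for $i=0,1$, and choose $k$ as above. Then $f\iota_k\leq f(u_0)+\varepsilon$ on $A^N$. By Lemma \ref{cross}, the same inequality holds at some point of $B^N$. Hence $f(u_1)\leq f(u_0)+2\varepsilon$. Letting $\varepsilon\to0$, and applying the result also to $-f$, we get $f(u_0)=f(u_1)$.
\end{proof}

\begin{corollary}
There is a regular Hausdorff rectifiable space, and there is a regular Hausdorff topological algebra in a semi-abelian variety, admitting no continuous injection into a Tychonoff space.
\end{corollary}

Indeed, $(u,v)\mapsto(u,uv)$ is a self-inverse homeomorphism of $\Lambda\times\Lambda$ taking the diagonal onto $\Lambda\times\{u_0\}$, and the variety of loops is semi-abelian \cite{BC}.

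\begin{remark}
The loop $\Lambda$ has the cardinality of the continuum. No example can be countable, since regular Lindel\"of spaces are normal. No example can be first countable, by Gul'ko's metrization theorem \cite{Gul}.
\end{remark}

\section{\small Hausdorff separation in varieties}

We turn to the second problem. Here each bridge shrinks to a single point $c_n$, which enters the chain at step $n+1$ and is close to both $a$ and $b$. The next lemma supplies the topology.

\begin{lemma}\label{chain}
Let an algebra $E$ be the union of subalgebras $E_0\subseteq E_1\subseteq\dots$. For each $n$ let $R_n$ be a subalgebra of $E_{n+1}\times E_n$ whose intersection with $E_n\times E_n$ is the diagonal. Then $E$ has a first countable T$_1$-topology which makes its operations continuous, and in which $c_n\to a$ whenever $(c_n,a)\in R_n$ for all $n$.
\end{lemma}

\begin{proof}
For $x\in E_n$ let $U_n(x)$ be the set of last terms of all finite sequences
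$$x=x_n,\ x_{n+1},\ \dots,\ x_m\qquad(m\geq n)$$
with $(x_{i+1},x_i)\in R_i$ for $n\leq i<m$. Since $R_i$ contains the diagonal of $E_i$, we have $U_{n+1}(x)\subseteq U_n(x)$, and any such sequence may be prolonged by repeating its last term. Concatenation gives $U_m(x_m)\subseteq U_n(x)$. Hence the sets $U_n(x)$ are open neighborhood bases of a first countable topology.

Let $f$ be a $q$-ary operation and $x^1,\dots,x^q\in E_n$. Applying $f$ termwise to sequences of a common length, we get
$$f(U_n(x^1),\dots,U_n(x^q))\subseteq U_n(f(x^1,\dots,x^q)).$$
So $f$ is continuous.

If the last term $x_m$ of a sequence as above lies in $E_n$, the hypothesis on the $R_i$ yields successively $x_m=x_{m-1}=\dots=x_n$. Thus $U_n(x)\cap E_n=\{x\}$. Any two points lie in a common $E_n$, so the topology is T$_1$. Finally, if $(c_n,a)\in R_n$ for all $n$, then $c_m\in U_m(a)\subseteq U_n(a)$ for $m\geq n$.
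\end{proof}

A variety $\V$ is \emph{congruence modular} if the congruence lattices of its algebras are modular. It is \emph{$k$-permutable} if any two congruences $\alpha,\beta$ of an algebra in $\V$ satisfy $\alpha\circ\beta\circ\alpha\cdots=\beta\circ\alpha\circ\beta\cdots$, with $k$ factors on each side. We write $\Cg$ for the generated congruence, and use three known results.
\begin{itemize}
\item (Day \cite{Da}) $\V$ is congruence modular if, and only if, in its free algebra on $a,b,c,d$ the pair $(a,b)$ belongs to
$$\gamma_0=\Cg\{(c,d)\}\vee\big(\Cg\{(a,b),(c,d)\}\cap\Cg\{(a,c),(b,d)\}\big).$$
\item (Coleman \cite{Co2}) If $\V$ is not $k$-permutable for any $k$, then some topological algebra in $\V$ is T$_0$ but not T$_1$.
\item (Kearnes and Sequeira \cite{KS}) If $\V$ is congruence modular and $k$-permutable for some $k$, then every T$_0$ topological algebra in $\V$ is Hausdorff.
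\end{itemize}

\begin{theorem}\label{var}
For a variety $\V$ the following are equivalent:
\begin{itemize}
\item[\rm(1)] Every T$_0$ topological algebra in $\V$ is Hausdorff.
\item[\rm(2)] Every T$_1$ topological algebra in $\V$ is Hausdorff.
\item[\rm(3)] Every first countable T$_1$ topological algebra in $\V$ is Hausdorff.
\item[\rm(4)] $\V$ is congruence modular and $k$-permutable for some $k$.
\end{itemize}
\end{theorem}

\begin{proof}
Only (3)$\Rightarrow$(4) needs a proof. If (4) fails, we use Lemma \ref{chain} to produce a sequence with two limits.

\medskip
\noindent{\it Case} 1: $\V$ is not congruence modular. Let $F$ be its free algebra on the generators $a,b,c_i,d_i$ $(i\in\omega)$, and put
\begin{align*}
\alpha&=\Cg\{(a,b),(c_i,d_i)\mid i\in\omega\},\\
\beta&=\Cg\{(a,c_i),(b,d_i)\mid i\in\omega\},\\
\gamma&=\Cg\{(c_i,d_i)\mid i\in\omega\}\vee(\alpha\cap\beta).
\end{align*}
Note that $\gamma\subseteq\alpha$. The homomorphism to the free algebra on $a,b,c,d$ that drops the indices maps $\gamma$ into $\gamma_0$. By Day's theorem, $a$ and $b$ remain distinct in $E=F/\gamma$, whereas $c_i$ and $d_i$ become equal.

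Let $E_n\subseteq E$ be generated by the classes of the entries of $\bar z=(a,b,c_0,\dots,c_{n-1})$. Let $R_n$ consist of all pairs
$$\big(t(c_n,d_n,\bar z)/\gamma,\ \ t(a,b,\bar z)/\gamma\big),$$
where $t$ is a term. This is a subalgebra of $E_{n+1}\times E_n$ containing the diagonal of $E_n$.

Suppose that the first entry of such a pair lies in $E_n$. Since $\gamma\subseteq\alpha$, there is a term $s$ with $t(c_n,d_n,\bar z)\mathrel\alpha s(\bar z)$. The endomorphism of $F$ sending $c_n$ to $a$ and $d_n$ to $b$, and fixing the other generators, preserves $\alpha$. So $t(a,b,\bar z)\mathrel\alpha s(\bar z)$ as well. The elements $t(c_n,d_n,\bar z)$ and $t(a,b,\bar z)$ are therefore $\alpha$-related. They are also $\beta$-related, hence $\gamma$-related. This shows that the pair lies on the diagonal.

Thus Lemma \ref{chain} applies. The first two projections, taken as $t$, show that $R_n$ contains $(c_n/\gamma,a/\gamma)$ and $(c_n/\gamma,b/\gamma)$. So the sequence $(c_n/\gamma)$ has two distinct limits.

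\medskip
\noindent{\it Case} 2: $\V$ is not $k$-permutable for any $k$. Take an algebra $E_0$ as in Coleman's theorem. Its specialization order $\leq$ is a partial order for which all operations are monotone, and there are elements $a<b$. Define recursively
$$E_{n+1}=\{(x,y)\in E_n\times E_n\mid x\leq y\},$$
with componentwise operations and order, and identify $E_n$ with the diagonal in $E_{n+1}$. The union $E$ of this chain belongs to $\V$. The set
$$R_n=\{((x,y),z)\in E_{n+1}\times E_n\mid x\leq z\leq y\}$$
is a subalgebra by monotonicity, and it meets $E_n\times E_n$ in the diagonal by antisymmetry. By Lemma \ref{chain}, the elements $c_n=(a,b)\in E_{n+1}$ converge to both $a$ and $b$.
\end{proof}

\end{document}
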